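\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Components and randomized computation trees]
{Connected components and randomized algebraic computation trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 68Q17, 14P25}

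\begin{abstract}
We show that a randomized algebraic computation tree which recognizes a semilinear set $\Sigma\subset\R^n$ with two-sided error has height at least
$$c_1\log {\rm b}_0(\Sigma^\circ)-c_2n,$$
where ${\rm b}_0(\Sigma^\circ)$ counts the connected components of the interior of $\Sigma$, and $c_1,c_2>0$ are absolute constants.
Thus Ben-Or's bound survives randomization for all open semilinear sets.
The same holds for sets bounded by nonsingular hypersurfaces of bounded degree that intersect cleanly.

A second bound counts convex faces, and allows boundaries of any degree.
It gives $c_1\log N-c_2n$ for every full-dimensional polyhedron and every hyperplane arrangement with $N$ faces.
Earlier randomized bounds required $N$ to be large in terms of the number of hyperplanes.

The applications include majorization, the $q$-equal problem, and inequalities between power sums.
\end{abstract}
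\maketitle

\section{Introduction}

A {\em randomized algebraic computation tree} models an algorithm that performs exact arithmetic on real numbers, tests signs, tosses coins, and may occasionally err.
For deterministic trees, lower bounds can be read off from the topology of the set being recognized.
This paper is about how much of that method remains valid when errors are allowed.

\begin{definition}
An algebraic computation tree with inputs $x_1,\ldots,x_n$ is a finite rooted tree built from the following vertices.
A computation vertex has one child, and adds, subtracts or multiplies two values, each of which is an input, a real constant or the result of an ancestor.
A branch vertex has three children, and selects one according to the sign of such a value.
A leaf answers Yes or No.

A {\em randomized tree of height $T$} is a finite family $\{\cT_\omega\}$ of such trees, of heights at most $T$, with a probability distribution on the indices $\omega$.
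It {\em recognizes} $\Sigma\subset\R^n$ if, for every $x\in\R^n$, it answers the question ``$x\in\Sigma$?'' correctly with probability at least $2/3$.
\end{definition}

A recognized set is necessarily semialgebraic.
Allowing divisions, countable families, or another error bound below $1/2$ changes the height only by a constant factor: keep numerators and denominators separately, truncate the family, and take a majority vote.
All logarithms are to base 2.

Ben-Or \cite{BO} proved that a deterministic tree for $\Sigma$ has height at least
\begin{equation}\label{eq:benor}
c_1\log {\rm b}_0(\Sigma)-c_2n,
\end{equation}
where ${\rm b}_0$ is the number of connected components.
Yao \cite{Yao} extended this to higher Betti numbers.
Randomized versions have been sought since the work of Manber and Tompa \cite{MT} and Meyer auf der Heide \cite{M} on trees with linear tests.
The obstacle is that (\ref{eq:benor}) is false for randomized trees, as B\"urgisser, Karpinski and Lickteig observed \cite{BKL}.
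The $n!$ permutations of $(1,\ldots,n)$ are recognized in $O(n)$ steps, by comparing $\prod_i(\tau-x_i)$ with $\prod_i(\tau-i)$ at a random $\tau$.

The later lower bounds therefore avoided topology.
Grigoriev, Karpinski, Meyer auf der Heide and Smolensky \cite{GKMS} treated randomized decision trees of bounded degree.
Grigoriev and Karpinski \cite{GK} and Grigoriev \cite{G} treated computation trees, obtaining $\Omega(n^2)$ for {\em Knapsack} and $\Omega(n\log n)$ for {\em Distinctness} (see the survey \cite{K}).
These theorems concern an arrangement of $m$ hyperplanes, or an intersection of $m$ half-spaces.
They give $\Omega(k\log m)$ under a hypothesis which requires $m^{\Omega(k)}$ faces of codimension $k$.
A largeness hypothesis also appears in the deterministic bounds for polyhedra in \cite{GKV}.

The counterexample of \cite{BKL} has empty interior, so it leaves open whether (\ref{eq:benor}) holds for randomized trees recognizing {\em open} sets.
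To our knowledge this was not known even for the complement of an arbitrary hyperplane arrangement.

Our main result, Theorem~\ref{th:components}, answers the question for all semilinear sets, that is, sets defined by Boolean combinations of linear inequalities.
More generally, let the boundary of $\Sigma$ lie in finitely many nonsingular hypersurfaces of degrees at most $d$ which intersect cleanly, for instance transversally.
Then a randomized tree for $\Sigma$ has height
$$T\ge\frac1{28}\bigl(\log {\rm b}_0(\Sigma^\circ)-25n-2n\log d\bigr),$$
however many hypersurfaces there are.
The interior $\Sigma^\circ$ cannot be replaced by $\Sigma$, nor ${\rm b}_0$ by the total Betti number (Remark~\ref{re:sharp}).
We do not settle the question for all open semialgebraic sets: singular or tangent hypersurfaces are not covered, and we do not know whether the term $n\log d$ is needed.

The proof relies on a second bound, Theorem~\ref{th:faces}, which holds for every semialgebraic set and does not involve $d$:
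$$T\ge\frac1{14}\bigl(\log {\rm f}(\Sigma)-11n\bigr).$$
Here ${\rm f}(\Sigma)$ counts the convex faces of $\Sigma$, which may be curved.
For polyhedra and arrangements this removes the hypothesis of \cite{GKMS, G}.

Both proofs begin with two ideas from \cite{GKMS, GK, G}.
One examines leading monomials of the tested polynomials near a corner of $\Sigma$, and one bounds the degree of the gradient map of their product.
A randomized tree notices each wall of a corner only with probability $1/3$.
Accounting for each unnoticed wall by a factor $m$ leads to the largeness hypothesis.
We use entropy instead, and lose only a constant factor in the exponent.
To count faces we adapt the ``handicap'' method for the joints problem, due to Yu and Zhao \cite{YZ} and Tidor, Yu and Zhao \cite{TYZ}, and linked to Shearer's inequality by Chao and Yu \cite{CY}.
To count the components meeting at one point we use polar degrees as a potential function on flags.

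Section~\ref{se:tools} collects the tools, Sections~\ref{se:faces} and \ref{se:components} prove the two bounds, and Section~\ref{se:appl} contains examples.

\section{Algebraic and geometric tools}\label{se:tools}

\subsection{The degree bound}
A polynomial has {\em complexity at most $T$} if a straight-line program over $\C$ computes it with at most $T$ multiplications, linear operations being free.
Affine substitutions do not increase complexity.
For a nonzero $F\in\C[t_1,\ldots,t_k]$, let $\Lambda_F\subset\C^{2k}$ be the Zariski closure of the graph of $\nabla F/F$.
It is irreducible, of dimension $k$.

\begin{proposition}[\cite{S, BS}; see \cite{BCS}, Chapters 7 and 8]\label{pr:degree}
If $F$ has complexity at most $T$, then $\deg\Lambda_F\le 2^{3T+k}$.
\end{proposition}

Indeed, by the Baur--Strassen theorem, $F$ and $\nabla F$ can be computed with $3T$ nonscalar operations, and $k$ divisions then give $\nabla F/F$.
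By Strassen's degree bound, the graph of a rational map computed with $s$ nonscalar operations has degree at most $2^s$.

\subsection{Polar degrees}
Let $F$ be a nonzero polynomial on a complex affine space $X$ of dimension $k$.
Take a generic flag $\emptyset=L_{-1}\subset L_0\subset\cdots\subset L_k=X$ of affine subspaces, with $\dim L_i=i$, and put
$$\mu_i(F):=(-1)^i\chi\bigl(\{F\ne0\}\cap(L_i\setminus L_{i-1})\bigr),\qquad \mu(F):=\sum_{i=0}^k\mu_i(F),$$
where $\chi$ is the Euler characteristic.
These numbers, studied in \cite{DP, Huh}, depend only on the zero set of $F$, and $\mu_0(F)=1$.

\begin{proposition}[\cite{DP}, Theorem~1]\label{pr:DP}
Let $h\in\C[z_0,\ldots,z_i]$ be a nonconstant form, and $U=\{h\neq0\}\subset{\mathbb P}^i$.
The degree of the gradient map $\nabla h:U\to{\mathbb P}^i$ equals $(-1)^i\chi(U\setminus H)$, where $H$ is a generic hyperplane.
\end{proposition}

The degree here is the number of points in a generic fibre, possibly zero.
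Let $1\le i\le k$ and $D>\deg F$, and let $G=F\circ A$ for a generic affine map $A:\C^i\to X$.
By the proposition, $\mu_i(F)$ is the degree of the gradient map of the form
\begin{equation}\label{eq:form}
z_0^D\,G(z_1/z_0,\ldots,z_i/z_0).
\end{equation}

For a hyperplane $H=\{\ell=0\}$ in $X$, write $F=\ell^aF'$ with $\ell\nmid F'$, and put $F_H:=F'|_H$.
This is a nonzero polynomial on $H$, defined up to a scalar factor.

\begin{lemma}\label{le:mu}
\begin{enumerate}
\item[(i)] $\mu(F)\ge1$. If $F$ has complexity at most $T$, then $\mu(F)\le2^{3T+2k+1}$.
\item[(ii)] Let $G\neq0$ be a polynomial on an affine space $Y$ with $\dim Y\le k$.
If $G$ is a limit of polynomials $\lambda\cdot F\circ A$, with $\lambda\in\C$ and $A:Y\to X$ affine, then $\mu(G)\le\mu(F)$.
In particular, $\mu(F_H)\le\mu(F)$ for every hyperplane $H$.
\item[(iii)] The sum of $\mu(F_H)$ over the hyperplanes $H\subset\{F=0\}$ is at most $k\mu(F)$.
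\end{enumerate}
\end{lemma}

\begin{proof}
(i) All $\mu_i(F)$ are nonnegative, so $\mu(F)\ge1$.
The gradient map of (\ref{eq:form}) sends $(1:t)$ to $(D-t\cdot y:y)$, where $y=\nabla G(t)/G(t)$.
Its fibre over a generic point $(1:\xi)$ therefore consists of isolated points of the intersection of $\Lambda_G$ with the $i$ quadrics $y=(D-t\cdot y)\xi$.
B\'ezout's inequality and Proposition~\ref{pr:degree} give $\mu_i(F)\le2^{3T+2i}$.
Now sum over $i$.

(ii) Among nonzero forms of degree $D$, the degree of the gradient map is lower semicontinuous.
This is because the map is a local isomorphism at the points of a generic fibre, so these points persist under small changes of the form and of the target point.
Let $1\le i\le\dim Y$, and let $B:\C^i\to Y$ be a generic affine map.
Generic maps are dense, so $G\circ B$ is a limit of polynomials $\lambda\cdot F\circ A'$ with $\lambda\ne0$ and $A':\C^i\to X$ generic.
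Hence $\mu_i(G)\le\mu_i(F)$.
For the last assertion, note that $F_H(x)=\lim_{\eps\to0}\eps^{-a}F(x+\eps v)$ on $H$, for a suitable vector $v$.

(iii) If $H=\{\ell=0\}$ and $\ell\nmid G$, then additivity of $\chi$ gives $\mu_i(\ell G)=\mu_i(G)+\mu_{i-1}(G|_H)$ for $i\ge1$.
Thus
\begin{equation}\label{eq:DR}
\mu(\ell G)=\mu(G)+\mu(G|_H).
\end{equation}
In particular, multiplication by a nonzero affine function never decreases $\mu$.

Let $G\ne0$ be a polynomial and $\ell_1,\ldots,\ell_s$ be nonzero affine functions on $X$.
Write $[s]=\{1,\ldots,s\}$ and $\ell_S=\prod_{j\in S}\ell_j$.
Let $S\subset[s]$ contain each index independently with probability $\rho$.
We claim that
\begin{equation}\label{eq:sample}
\psi(\rho):=\E\,\mu(G\ell_S)\ge\rho^k\mu(G\ell_{[s]}).
\end{equation}
This is trivial for $k=0$, and we use induction on $k$.
Discard every $\ell_j$ that is constant, divides $G$, or is proportional to an earlier one.
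This preserves the right side and does not increase the left side.
With $H_j=\{\ell_j=0\}$, formula (\ref{eq:DR}) now gives
$$\mu(G\ell_S)=\mu(G)+\sum_{j\in S}\mu\bigl((G\ell_{S\cap[j-1]})|_{H_j}\bigr).$$
By the inductive hypothesis on each $H_j$, the expectation is at least
$$\mu(G)+\sum_j\rho\cdot\rho^{k-1}\mu\bigl((G\ell_{[j-1]})|_{H_j}\bigr)\ge\rho^k\mu(G\ell_{[s]}),$$
which proves (\ref{eq:sample}).

Take for $\ell_1,\ldots,\ell_s$ the distinct linear factors of $F$, and for $G$ the product of its other factors.
Then $\psi(1)=\mu(F)$, and by (\ref{eq:DR}),
$$\psi'(1)=\sum_j\bigl(\mu(G\ell_{[s]})-\mu(G\ell_{[s]\setminus\{j\}})\bigr)=\sum_j\mu(F_{H_j}).$$
Inequality (\ref{eq:sample}) holds on $[0,1]$ with equality at $1$, so $\psi'(1)\le k\psi(1)$.
\end{proof}

\begin{remark}
For a product of real affine functions, $\mu$ is the number of regions of the arrangement.
In that case (iii) is the bound on the number of facets from \cite{FSTT}.
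\end{remark}

\subsection{Leading exponents}\label{sub:leading}
Order $\Z^k$ by the sum of the coordinates, breaking ties lexicographically, starting from the first coordinate.
Let $p\in\C^n$, and let $u=(u_1,\ldots,u_k)$ be a basis of a subspace $V\subset\C^n$.
Suppose that $F$ does not vanish identically on $p+V$, and expand $F(p+t_1u_1+\cdots+t_ku_k)$ in powers of $t$.
Let $\nu(F)=(\nu_1(F),\ldots,\nu_k(F))$ be the smallest exponent that occurs, $\ord F$ be the sum of its coordinates, and $\ini F$ be the homogeneous part of degree $\ord F$.

The map $\nu$ is a valuation, so $\nu$ and $\ord$ extend to rational functions on $p+V$.
Writing $\partial_v$ for the derivative along $v$, and $e_j$ for the $j$-th unit vector, we have
\begin{equation}\label{eq:logder}
\ord(\partial_vF/F)\ge-1\ \text{ for all }v\in V,\qquad \nu(\partial_{u_j}F/F)=-e_j\ \text{ if }\nu_j(F)>0.
\end{equation}

The {\em flag} of $u$ is $V=\Gamma_0\supset\cdots\supset\Gamma_k=0$, where $\Gamma_j=\spn(u_{j+1},\ldots,u_k)$.
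For a nonzero polynomial $G$ on $V$, put $G_0=G$ and $G_j=(G_{j-1})_{\Gamma_j}$, and let
$$J(G,\Gamma):=\{j\mid G_{j-1}\text{ vanishes on }\Gamma_j\}.$$
By the definition of the order, $\nu_j(F)>0$ exactly when $j\in J(\ini F,\Gamma)$.

We will apply Shearer's inequality to sets of exponents.
Let $\pi_I$ denote the projection of $\Z^k$ to the coordinates in $I$.

\begin{proposition}[\cite{CGFS}]\label{pr:shearer}
Let $A\subset\Z^k$ be finite and nonempty, and let a random set $I\subset[k]$ contain each index with probability at least $\theta$.
Then $\E\log|\pi_I(A)|\ge\theta\log|A|$.
\end{proposition}

\subsection{Clean points and convex faces}
Let $\Sigma\subset\R^n$ be semialgebraic.
Fix a finite set $\cP$ of nonzero real polynomials whose zero sets cover the boundary of $\Sigma$.
From now on, a {\em component} is a connected component of $\Sigma^\circ$.
The boundary of a component $C$ lies in that of $\Sigma$.
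Hence a connected set on which no member of $\cP$ has a zero lies either in $C$ or outside $\overline C$.

For $p\in\R^n$, let $\cP_p=\{g\in\cP\mid g(p)=0\}$.
Let $\Theta_p$ be the common kernel of the differentials $d_pg$, $g\in\cP_p$, and $k(p)$ be its codimension.

\begin{definition}
A point $p$ is {\em clean} if the following holds for all $j\ge0$ and all $g,g_1,\ldots,g_j\in\cP_p$.
If $d_pg_1,\ldots,d_pg_j$ are linearly independent and $d_pg$ lies in their span, then $g$ vanishes near $p$ on the real set $\{g_1=\cdots=g_j=0\}$.
\end{definition}

The case $j=0$ says that $d_pg\neq0$ for all $g\in\cP_p$.
If $\cP$ consists of affine functions, then every point is clean.
So is every point at which the differentials of the members of $\cP_p$ are independent.

Let $p$ be clean, and choose $g_1,\ldots,g_k\in\cP_p$ with independent differentials, where $k=k(p)$.
Near $p$, the common zero set of $\cP_p$ is the manifold $\{g_1=\cdots=g_k=0\}$.
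Denote by $Z(p)\subset\C^n$ the Zariski closure of its germ.
This is the irreducible component through $p$ of the complex variety $\{g_1=\cdots=g_k=0\}$.
It has codimension $k$, and only finitely many varieties $Z(p)$ occur.

The hyperplanes $\ker d_pg$, $g\in\cP_p$, divide $\R^n$ into open {\em chambers}.
If $w$ ranges over a compact convex subset of a chamber, then no member of $\cP$ vanishes at $p+\delta w$ for small $\delta>0$.
Thus, given a component $C$ and a vector $w$ in a chamber, either $p+\delta w\in C$ for all small $\delta>0$ or for none, and this depends only on the chamber.
Let $K_p(C)$ be the union of the chambers of the first kind.

\begin{lemma}\label{le:cusp}
If $p\in\partial C$ is clean, then $K_p(C)\neq\emptyset$.
\end{lemma}

\begin{proof}
Take points $x_m\to p$ of $C$ on which each member of $\cP$ has a constant nonzero sign.
We may assume that all these signs are positive.

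Suppose that no vector $w$ satisfies $d_pg(w)>0$ for all $g\in\cP_p$.
By Gordan's theorem there is a nontrivial linear relation among the $d_pg$ with nonnegative coefficients.
One of minimal support has the form $d_pg=-\sum_{i=1}^j\lambda_id_pg_i$, with all $\lambda_i>0$ and the $d_pg_i$ independent.
By cleanness and Hadamard's lemma, $g=\sum b_ig_i$ near $p$, where the $b_i$ are smooth and $b_i(p)=-\lambda_i$.
Then $g(x_m)<0$ for large $m$, a contradiction.

So such a $w$ exists, and all $g\in\cP_p$ increase in the direction $w$ near $p$.
For small $\delta>0$ and large $m$, the segment from $x_m$ to $x_m+\delta w$ avoids the zeros of $\cP$, and hence lies in $C$.
The limit point $p+\delta w$ also avoids these zeros, so it lies in $C$.
\end{proof}

\begin{definition}
A component $C$ is {\em pointed} at $p$ if $p\in\partial C$ is clean and some linear function is positive on $\overline{K_p(C)}\setminus\Theta_p$.
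A variety $Z$ is a {\em convex face} of $\Sigma$ if the points $p$ with $Z(p)=Z$ at which some component is pointed are Zariski dense in $Z$.
Let ${\rm f}(\Sigma)$ be the sum of the degrees of the convex faces.
\end{definition}

These notions refer to the chosen set $\cP$, and our bounds hold for every choice.
Note that $C$ is pointed at a clean boundary point $p$ whenever $K_p(C)$ is a single chamber.

\section{Counting faces}\label{se:faces}

\begin{theorem}\label{th:faces}
If a randomized tree of height $T$ recognizes $\Sigma\subset\R^n$, then
$${\rm f}(\Sigma)\le2^{14T+11n}.$$
\end{theorem}

Fix such a randomized tree $\{\cT_\omega\}$.
A {\em test} is a nonzero polynomial in the inputs whose sign is examined at a branch vertex of some $\cT_\omega$.
To each leaf of $\cT_\omega$ assign the product of the tests on the path leading to it, and let $\cF_\omega$ be the set of these products.
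It has at most $3^T$ members, each of complexity at most $T$.

\begin{definition}
Let $p\in\C^n$, and let $u$ be a basis of a subspace $V\subset\C^n$ of dimension $k\ge1$.
The pair $(p,u)$ is {\em detected} if one can choose polynomials $F_\omega\in\cF_\omega$, none identically zero on $p+V$, so that
$$\Pr\nolimits_\omega[\nu_j(F_\omega)>0]\ge1/3\quad\text{for each }j=1,\ldots,k.$$
\end{definition}

We first produce detected pairs from pointed components, and then bound the number of points that can occur in them.

Let $K$ be a finite union of open polyhedral cones in a real space $V$ of dimension $k\ge1$.
A basis $u$ of $V$ is a {\em corner} of $K$ if, for $0<\eps_1\ll\cdots\ll\eps_k$,
\begin{equation}\label{eq:corner}
x:=\eps_1u_1+\cdots+\eps_ku_k\in K,\qquad x^j:=x-2\eps_ju_j\notin\overline K\quad(1\le j\le k).
\end{equation}
The symbol $\ll$ means that each $\eps_j$ is sufficiently small in terms of the later ones.

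\begin{lemma}\label{le:corners}
If $K\ne\emptyset$ and some linear function is positive on $\overline K\setminus\{0\}$, then $K$ has $k!$ corners with pairwise distinct flags.
\end{lemma}

\begin{proof}
For $k=1$ the set $K$ is a ray, and the claim is clear.
Let $k>1$.
The convex hull of $\overline K$ is a $k$-dimensional polyhedral cone containing no line.
It has at least $k$ extreme rays, which lie in $\overline K$ and span distinct lines.
Let $u_k$ generate one of them.

Near $u_k$, the set $K$ coincides with the preimage of a nonempty finite union $K'$ of open polyhedral cones in $V/\R u_k$.
Some linear function is nonnegative on the convex hull and vanishes on it only along the chosen ray.
This function is positive on $\overline{K'}\setminus\{0\}$.
By induction, $K'$ has $(k-1)!$ corners with distinct flags.

Lift one of these to $V$ and append $u_k$.
The vectors $x/\eps_k$ and $x^j/\eps_k$, $j<k$, are close to $u_k$, so they satisfy (\ref{eq:corner}).
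The vector $x^k/\eps_k$ is close to $-u_k\notin\overline K$.
This gives $k\cdot(k-1)!$ corners with distinct flags.
\end{proof}

Let $C$ be pointed at $p$.
Call a subspace $V\subset\R^n$ {\em admissible} if it is complementary to $\Theta_p$ and no test vanishes identically on $p+V$.
Since $k(p)\ge1$, a generic subspace of dimension $k(p)$ is admissible.
By Lemma~\ref{le:cusp}, the cone $K_p(C)\cap V$ satisfies the hypotheses of Lemma~\ref{le:corners}.

\begin{lemma}\label{le:detect}
If $C$ is pointed at $p$, the subspace $V$ is admissible, and $u$ is a corner of $K_p(C)\cap V$, then $(p,u)$ is detected.
\end{lemma}

\begin{proof}
Let $f$ be a test with $\nu_j(f)=0$.
The monomial $t^{\nu(f)}$ equals $\eps^{\nu(f)}$ on the whole segment $[x,x^j]$.
Any other monomial $t^b$ of $\ini f$ is bounded there in absolute value by $\eps^b\ll\eps^{\nu(f)}$.
So $\ini f$ has no zero on this segment.
There are finitely many tests, so we can fix $\eps_1,\ldots,\eps_k$, and then a small $\delta>0$, such that:
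\begin{itemize}
\item a test $f$ with $\nu_j(f)=0$ has no zero on $I_j:=[p+\delta x,\,p+\delta x^j]$;
\item the point $z:=p+\delta x$ lies in $C$, and no point $p+\delta x^j$ does.
\end{itemize}
The second property holds because each $x^j$ lies in a chamber outside $K_p(C)$.
Let $F_\omega$ be the product assigned to the leaf of $\cT_\omega$ reached by $z$.

Fix $j$.
The segment $I_j$ contains a point $y\in\partial C$.
As $y\notin\Sigma^\circ$, there is a point $y'\notin\Sigma$ such that every test nonzero at $y$ has the same sign at $y'$.
With probability at least $1/3$, the tree $\cT_\omega$ accepts $z$ and rejects $y'$.
In that event some test $f$ on the path of $z$ has different signs at $z$ and $y'$.
This test has a zero on $I_j$, and hence $\nu_j(F_\omega)\ge\nu_j(f)>0$.
\end{proof}

The next lemma divides the polynomials of a given degree evenly among finitely many points.
The numbers $h_i$ play the role of the handicaps of \cite{YZ, TYZ}.

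\begin{lemma}\label{le:share}
Let $p_1,\ldots,p_N\in\C^k$ be distinct points, each equipped with a basis of $\C^k$, and let $\nu^i$ and $\ord_i$ be the corresponding valuations.
For every $r\ge1$ there are reals $h_1,\ldots,h_N$ and finite sets $A_i\subset\Z^k$, with $|A_i|\ge\binom{r+k}{k}/N$, having the following property.
Each $\alpha\in A_i$ equals $\nu^i(Q)$ for a polynomial $Q=Q_{i,\alpha}$ of degree at most $r+N$ such that
\begin{equation}\label{eq:priority}
\ord_iQ-h_i<\ord_lQ-h_l\quad\text{for all }l\ne i.
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ range over the simplex $\{h_i\ge0,\ \sum h_i=N(r+1)\}$.
Let $A_i(h)$ be the set of values $\nu^i(Q)$ of the nonzero polynomials $Q$ of degree at most $r$ satisfying (\ref{eq:priority}) with $\le$ in place of $<$.

Every nonzero $Q$ of degree at most $r$ satisfies these weak inequalities for some $i$.
It then has a nonzero Taylor coefficient at $p_i$ with exponent in $A_i(h)$.
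So the Taylor coefficients indexed by the sets $A_i(h)$ determine $Q$, and $\sum_i|A_i(h)|\ge\binom{r+k}{k}$.
Moreover, $A_i(h)=\emptyset$ if $h_i=0$, because some $h_l$ exceeds $r$.

Let $S_i$ be the set of $h$ with $|A_i(h)|\ge\binom{r+k}{k}/N$.
It is closed, since each condition $\alpha\in A_i(h)$ defines a finite union of closed polyhedra.
We have shown that every $h$ lies in some $S_i$ with $h_i>0$.
By the Knaster--Kuratowski--Mazurkiewicz lemma, the sets $S_i$ have a common point $h$.
Put $A_i=A_i(h)$.

To make the inequalities strict, multiply $Q$, for each $l\neq i$, by an affine function vanishing at $p_l$ but not at $p_i$.
\end{proof}

\begin{lemma}\label{le:points}
An affine subspace $L\subset\C^n$ of dimension $k\ge1$ contains at most $\bigl(24^T(4e)^k\bigr)^3$ points $p$ such that $(p,u)$ is detected for some $u$ with $p+\spn u=L$.
\end{lemma}

\begin{proof}
Take $N$ such points $p_i$, with bases $u^i$ and polynomials $F^i_\omega$.
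Identify $L$ with $\C^k$, restrict all polynomials to $L$, and apply Lemma~\ref{le:share}.
Enlarging the probability space, choose random sets $J_i\subset\{j\mid\nu^i_j(F^i_\omega)>0\}$ that contain each $j\in[k]$ with probability exactly $1/3$.
Let $A_i'\subset A_i$ project bijectively onto $\pi_{[k]\setminus J_i}(A_i)$.

Fix an outcome and a polynomial $F\in\cF_\omega$.
For all $i$ with $F^i_\omega=F$, consider the rational functions
$$R_{i,\alpha,\beta}:=Q_{i,\alpha}\prod_{j\in J_i}\bigl(\partial_{u^i_j}F/F\bigr)^{\beta_j},\qquad \alpha\in A_i',\quad\beta\in\Z_{\ge0}^{J_i},\quad|\beta|\le r.$$
By (\ref{eq:logder}) we have $\nu^i(R_{i,\alpha,\beta})=\alpha-\beta$, and for fixed $i$ these vectors are distinct.
The product over $j$ lowers $\ord_i$ by exactly $|\beta|$, and each $\ord_l$ by at most $|\beta|$.
So $R_{i,\alpha,\beta}$ still satisfies (\ref{eq:priority}).

These functions are linearly independent.
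Suppose there is a nontrivial relation, and choose a term $R=R_{i,\alpha,\beta}$ in it with $\ord_iR-h_i$ minimal.
A term $R'$ with first index $l\ne i$ satisfies
$$\ord_iR'-h_i>\ord_lR'-h_l\ge\ord_iR-h_i.$$
Hence the least value of $\nu^i$ on the terms is attained only among those with first index $i$, and so exactly once.
This is impossible.

Each $R_{i,\alpha,\beta}$ is given on $\Lambda_F$ by a polynomial of degree at most $2r+N$.
As $r\to\infty$, the space of such functions has dimension $\deg\Lambda_F\cdot(2r)^k/k!+O(r^{k-1})$, by the theory of the Hilbert polynomial.
Summing over $F$ and using Proposition~\ref{pr:degree}, we get for every outcome
\begin{equation}\label{eq:count}
\sum_{i=1}^N|A_i'|\binom{r+|J_i|}{|J_i|}\le3^T2^{3T+k}\frac{(2r)^k}{k!}+O(r^{k-1}).
\end{equation}

We have $\binom{r+j}{j}\ge(r/k)^j$ for $0\le j\le k$.
By Proposition~\ref{pr:shearer}, the expected logarithm of the $i$-th term on the left is at least
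$$\frac23\log\frac{(r/k)^k}{N}+\frac k3\log\frac rk.$$
By Jensen's inequality, the term itself has expectation at least $(r/k)^kN^{-2/3}$.
Take expectations in (\ref{eq:count}) and let $r\to\infty$.
This gives $N^{1/3}\le24^T4^kk^k/k!\le24^T(4e)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:faces}]
Let $Z$ be a convex face of codimension $k$, and let ${\rm Gr}_k$ be the Grassmannian of $k$-dimensional subspaces of $\C^n$.
Let $D_Z\subset Z\times{\rm Gr}_k$ consist of the pairs $(p,V)$ such that $(p,u)$ is detected for some basis $u$ of $V$.
Each condition $\nu(F)=a$ is constructible in $(p,u)$, and only finitely many $F$ and $a$ are involved.
So $D_Z$ is constructible, by Chevalley's theorem.

By Lemmas~\ref{le:corners} and \ref{le:detect}, for a Zariski dense set of $p\in Z$ the fibre of $D_Z$ contains the complexifications of all admissible subspaces.
These are Zariski dense in ${\rm Gr}_k$.
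Hence $D_Z$ is dense, and its complement has dimension less than $\dim(Z\times{\rm Gr}_k)=(k+1)(n-k)$.
This number is also the dimension of the variety of affine $k$-planes.
Therefore a generic affine $k$-plane $L$ is not of the form $p+V$ with $p\in Z$ and $(p,V)\notin D_Z$.

Thus all points of $L\cap Z$ are counted in Lemma~\ref{le:points}.
For generic $L$ there are $\deg Z$ of them, and distinct faces of codimension $k$ give disjoint sets of points.
It follows that
$${\rm f}(\Sigma)\le\sum_{k=1}^n24^{3T}(4e)^{3k}\le2^{14T+11n}.$$
\end{proof}

\section{Counting components}\label{se:components}

\begin{theorem}\label{th:components}
Let a randomized tree of height $T$ recognize $\Sigma\subset\R^n$, and let the members of $\cP$ have degrees at most $d$, where $d\ge1$.
Then at most $2^{28T+25n}d^{2n}$ components of $\Sigma^\circ$ have only clean boundary points.
In particular, if all points of $\partial\Sigma$ are clean and $\Sigma^\circ\neq\emptyset$, then
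$$T\ge\frac1{28}\bigl(\log{\rm b}_0(\Sigma^\circ)-25n-2n\log d\bigr).$$
For semilinear $\Sigma$ this holds with $d=1$.
\end{theorem}

Many components may be pointed along the same face.
For example, all $n!$ regions of the arrangement $\{x_i=x_j\}$ are pointed along the diagonal.
We distinguish such components by their flags.
The factor $k!$ in the next lemma will cancel the one in Lemma~\ref{le:corners}.

\begin{lemma}\label{le:flags}
Let $p\in\C^n$, and let $V\subset\C^n$ be a subspace of dimension $k\ge1$.
The bases $u$ of $V$ for which $(p,u)$ is detected have at most $k!\,\bigl(24^T2^{3k+1}\bigr)^3$ distinct flags.
\end{lemma}

\begin{proof}
Take $M$ such flags, and let $\Gamma$ be uniformly distributed among them.
Let $q_j$ be the conditional probability of the value taken by $\Gamma_j$, given $\Gamma_0,\ldots,\Gamma_{j-1}$.
Put
$$W_j:=\max\Bigl\{1,\ \frac1{(k-j+1)q_j}\Bigr\}.$$
Since $\prod q_j=1/M$, we have $\prod W_j\ge M/k!$ for each flag.

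Let $G\neq0$ be a polynomial on $V$.
In the notation of Section~\ref{sub:leading}, we claim that
\begin{equation}\label{eq:kraft}
\E\Bigl[\,\prod_{j\in J(G,\Gamma),\ j>i}W_j\ \Big|\ \Gamma_0,\ldots,\Gamma_i\Bigr]\le2^{k-i}\mu(G_i)\qquad(0\le i\le k).
\end{equation}
For $i=k$ both sides equal 1.
Assume the claim for some $i\ge1$, and condition on $\Gamma_0,\ldots,\Gamma_{i-1}$.
Let $q(H)$ be the conditional probability that $\Gamma_i=H$.
Since $q_iW_i\le q_i+1/(k-i+1)$, the left side of (\ref{eq:kraft}) for $i-1$ is at most
$$2^{k-i}\Bigl(\sum_Hq(H)\,\mu\bigl((G_{i-1})_H\bigr)+\frac1{k-i+1}\sum_{H\subset\{G_{i-1}=0\}}\mu\bigl((G_{i-1})_H\bigr)\Bigr).$$
Here $H$ runs over hyperplanes of $\Gamma_{i-1}$, a space of dimension $k-i+1$.
By Lemma~\ref{le:mu} (ii) and (iii), each of the two terms in parentheses is at most $\mu(G_{i-1})$.
This proves (\ref{eq:kraft}).

Let $F\in\cF_\omega$ be nonzero on $p+V$.
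The form $\ini F$ is a limit of rescalings of $F|_{p+V}$, so $\mu(\ini F)\le2^{3T+2k+1}$ by Lemma~\ref{le:mu} (i) and (ii).
For each flag $\Gamma$ fix polynomials $F^\Gamma_\omega$ witnessing detection, and let $J^\Gamma_\omega=J(\ini F^\Gamma_\omega,\Gamma)$.
Apply (\ref{eq:kraft}) with $i=0$ to each form $\ini F$ and add the results.
For every $\omega$ we obtain
$$\E_\Gamma\prod_{j\in J^\Gamma_\omega}W_j\le3^T\,2^k\,2^{3T+2k+1}=24^T2^{3k+1}.$$
For each $\Gamma$ and $j$, we have $\Pr_\omega[j\in J^\Gamma_\omega]\ge1/3$ and $\log W_j\ge0$.
So Jensen's inequality gives
$$\frac13\log\frac M{k!}\le\E_\omega\E_\Gamma\sum_{j\in J^\Gamma_\omega}\log W_j\le\log\bigl(24^T2^{3k+1}\bigr).$$
\end{proof}

\begin{lemma}\label{le:local}
At most $2^{14T+10n+3}$ components are pointed at any one point $p$.
\end{lemma}

\begin{proof}
Suppose that $m\ge1$ components are pointed at $p$.
Let $k=k(p)$, and fix an admissible $V$.
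Each of these components has $k!$ corners with distinct flags, and all of them are detected.

The chamber containing the vector $x$ in (\ref{eq:corner}) determines the component.
A nonzero linear function $\ell$ on $V$ has at $x$ the sign of $\ell(u_j)$, where $j$ is the least index with $\ell|_{\Gamma_j}=0$.
So the chamber is determined by the flag together with the orientations of the $k$ lines $\Gamma_{j-1}/\Gamma_j$.
Thus one flag serves at most $2^k$ components.
By Lemma~\ref{le:flags},
$$m\,k!/2^k\le k!\,\bigl(24^T2^{3k+1}\bigr)^3,$$
and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:components}]
We assign to each component the point of its closure nearest to a generic point $a$.

Let $Z$ be one of the finitely many varieties $Z(p)$ of positive codimension $k$.
Fix $g_1,\ldots,g_k\in\cP$ that vanish on $Z$ and have independent differentials at some point of $Z$.
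Choose a proper closed subvariety $Z'\subset Z$ containing all points where these differentials are dependent.
If $Z$ is not a convex face, let $Z'$ also contain all $p$ with $Z(p)=Z$ at which some component is pointed.

Choose $a\in\R^n$, outside the zero sets of $\cP$, so that for each $Z$:
\begin{enumerate}
\item[(a)] $a\notin p+\Theta_p^\perp$ for all real $p\in Z'$ with $k(p)=k$;
\item[(b)] for all real $p\in Z$, the vector $a-p$ is not a linear combination of the gradients at $p$ of $k-1$ members of $\cP$;
\item[(c)] $a$ is a regular value of the map $(p,\lambda)\mapsto p+\sum\lambda_i\nabla g_i(p)$, where $p\in Z\setminus Z'$ is real and $\lambda\in\R^k$.
\end{enumerate}
Conditions (a) and (b) exclude semialgebraic sets of dimension less than $n$.
Condition (c) excludes a null set, by Sard's theorem.

At most one component contains $a$.
Let $C$ be any other component with only clean boundary points, and let $p\in\partial C$ be a point of $\overline C$ nearest to $a$.
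Put $Z=Z(p)$ and $k=k(p)$.
The linear function $\ell(w)=\langle p-a,w\rangle$ is nonnegative on $K_p(C)$.
This cone is nonempty by Lemma~\ref{le:cusp}, and is invariant under translations by $\Theta_p$.
Hence $\ell$ vanishes on $\Theta_p$.

Modulo $\Theta_p$, the closure of a chamber is generated by its edges.
Each edge spans the common kernel of $k-1$ independent differentials $d_pg$.
By (b), $\ell$ does not vanish on any edge, so it is positive on $\overline{K_p(C)}\setminus\Theta_p$.
Thus $C$ is pointed at $p$.
By (a) we have $p\notin Z'$, and therefore $Z$ is a convex face.

By (c), the point $p$ extends to a nondegenerate solution $(p,\lambda)$ of the system
$$g_1(p)=\cdots=g_k(p)=0,\qquad p+\sum_{i=1}^k\lambda_i\nabla g_i(p)=a.$$
These are $n+k$ equations of degrees at most $d$.
By B\'ezout's inequality, there are at most $d^{2n}$ possible points $p$ for each $Z$.
Combining this with Theorem~\ref{th:faces} and Lemma~\ref{le:local}, we bound the number of components in question by
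$$1+2^{14T+11n}\cdot d^{2n}\cdot2^{14T+10n+3}\le2^{28T+25n}d^{2n}.$$
\end{proof}

\begin{remark}\label{re:sharp}
Let $\Sigma=\{1,\ldots,M\}^n$, with $n\ge2$.
A randomized tree can check that $x\in[1,M]^n$, add up a random subset of the coordinates, and decide by binary search whether the sum is an integer.
If some coordinate is not an integer, then the sum is an integer with probability at most $1/2$.
Two rounds recognize $\Sigma$ with height $O(n+\log M)$.
On the other hand, ${\rm b}_0(\Sigma)={\rm b}_{n-1}(\R^n\setminus\Sigma)=M^n$.
So for randomized trees, Ben-Or's bound for closed semilinear sets, and the analogous bound by the total Betti number for open ones, both fail by a factor of order $n$.
\end{remark}

\begin{remark}
Both theorems also hold for randomized algebraic decision trees whose tests are arbitrary polynomials of degree at most $D$, with constants depending on $D$.
The arithmetic of the model was used only through Proposition~\ref{pr:degree}.
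For a product $F=f_1\cdots f_T$ of such tests, the graph of $\nabla F/F$ is a projection of the variety $\{\lambda_if_i=1,\ y=\sum\lambda_i\nabla f_i\}$.
Hence $\deg\Lambda_F\le(D+1)^{T+k}$.
\end{remark}

\section{Applications}\label{se:appl}

Throughout this section, $T$ is the height of a randomized tree for the problem considered.

\subsection*{``Polyhedra and arrangements''}
Let $\Sigma\subset\R^n$ be a convex polyhedron with nonempty interior and $N\ge1$ nonempty proper faces.
Let $\cP$ consist of the equations of its facets.
At a relative interior point $p$ of a face, $K_p(\Sigma^\circ)$ is a single chamber, and $Z(p)$ is the complexified affine hull of the face.
So ${\rm f}(\Sigma)=N$, and Theorem~\ref{th:faces} gives
$$T\ge\frac{\log N-11n}{14}.$$

Now let $\Sigma$ be the complement of a hyperplane arrangement with $N$ faces of all dimensions.
Every proper flat gives a convex face.
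The faces spanning a given flat can be pushed into distinct regions by a small shift in a fixed generic direction.
Hence $N\le(1+{\rm f}(\Sigma))\,{\rm b}_0(\Sigma)$.
The two theorems give $T\ge(\log N-37n)/42$.

\subsection*{``Majorization''}
{\em Given $x\in\R^n$, decide whether, for every $j$, the sum of the $j$ largest coordinates is at most $n+(n-1)+\cdots+(n-j+1)$.}
\medskip

Sorting solves this in $O(n\log n)$ steps.
The Yes instances form a full-dimensional polyhedron whose vertices are the $n!$ permutations of $(1,\ldots,n)$.
So $T=\Omega(n\log n)$, and randomization does not help.
This polyhedron has $m=2^n-1$ facets and at most $(k+1)^n$ faces of codimension $k$.
The hypothesis of \cite{GKMS, G} thus holds only for bounded $k$, where it yields a linear bound.

\subsection*{``$q$-equal''}
{\em Let $2\le q\le n$. Given $n$ real numbers, decide whether some $q$ of them coincide.}
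\medskip

The deterministic complexity is $\Theta(n\log(2n/q))$ \cite{BLY, Yao}.
Let $s=\lfloor n/(2q)\rfloor$, and fix $s(q-1)$ inputs so that each of $1,\ldots,s$ occurs $q-1$ times.
In the remaining $n'\ge n/2$ variables, the No instances form an open semilinear set.
This set avoids the hyperplanes $x_i=1,\ldots,x_i=s$, and meets each of the $(s+1)^{n'}$ open boxes between them.
By Theorem~\ref{th:components},
$$T\ge\frac n{56}\log\frac n{2q}-n.$$
This matches the deterministic complexity once $n/q$ exceeds an absolute constant.

\subsection*{``Power sums''}
{\em Given $x\in\R^n$, decide whether
$$x_1^j+\cdots+x_n^j\ge1^j+\cdots+n^j\quad\text{for all }j=1,\ldots,n.$$}

Let $\cP$ consist of the $n$ differences between the two sides.
They all vanish at each permutation $p$ of $(1,\ldots,n)$.
Their Jacobian at $p$ is a nonzero multiple of a Vandermonde determinant, so $p$ is clean.
The component adjacent to $p$ occupies a single chamber there.
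Each permutation is therefore a convex face, and Theorem~\ref{th:faces} gives $T=\Omega(n\log n)$.
With equalities in place of the inequalities, the problem becomes the example from \cite{BKL} in the introduction, whose randomized complexity is $O(n)$.

\end{document}
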